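# Lattices for Multiple Descriptions: Exact Rate Regions for Linear Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiple descriptions of a vector source in which each description is responsible for one linear measurement, and the measurements are linearly dependent. For $m$ Gaussian sources and their sum, we determine the entire rate region with covariance constraints at all $2^{m+1}-1$ receivers, for a family of distortion targets below an explicit threshold. The region is a polyhedron, and each of its points is achieved by a randomly thinned lattice. For unimodular measurements, such as differences along the edges of a graph, we find an exact minimum weighted sum rate under mean squared error constraints. The converse averages Ozarow's inequality over a random spanning tree. For general continuous sources and their sum, we determine the rate region at high resolution. Finally, we prove that algebraic structure is needed: random superposition ensembles stay bounded away from the optimal point, whatever test channel they use.

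## I. Introduction

Körner and Marton [2] showed that linear codes achieve the optimal rates in a source network where the usual random codes do not. Since then, linear and lattice codes have enlarged the known achievable regions of many networks. Shirani and Pradhan [1] carried these gains over to general continuous sources and channels. For continuous sources, however, the published results are inner bounds or approximations. For example, the lattice scheme of Krithivasan and Pradhan [3] for the difference of two Gaussian sources was shown by Wagner [4] to be within one bit of optimal. Such results do not tell us whether the lattice rates are the true limits.

In multiple descriptions coding, the situation is as follows. Ozarow [5] proved that the El Gamal–Cover region [6] is optimal for two descriptions of a Gaussian source. For more descriptions, exact results are known for individual and central receivers [7], [8], for two levels of receivers [9], and for receivers arranged in a tree [10]. Gaussian random codebooks are optimal in each of these cases. For overlapping sets of receivers there are inner bounds based on superposition and binning [11]–[14], and approximations to within a constant gap [15].

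Shirani and Pradhan [16] showed that coset codes improve on the unstructured inner bounds for discrete sources. In [1] they gave a Gaussian example in which three descriptions reproduce two independent sources and their sum. They exhibited a rate triple achieved by lattices and compared it numerically with unstructured codes that use Gaussian test channels. They did not address whether the triple is optimal. The example can be viewed as a quantized frame expansion with erasures [17] in which erasures are not allowed to amplify the quantization noise.

In this paper we prove matching inner and outer bounds for a class of such problems, with any number of descriptions.

1. For $m$ Gaussian sources and their sum, we find the entire rate region under covariance constraints at every receiver (Theorem 1). The triple of [1] is one of its vertices.
2. For unimodular measurements, we find an exact minimum weighted sum rate under mean squared error constraints alone (Theorem 2). This gives closed-form rate-distortion functions in symmetric cases.
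3. For any source with finite variance and differential entropy, we find the high-resolution rate region for the sources and their sum (Theorem 3).
4. We show that optimal codes have linearly dependent reproductions and no common part, and that this rules out unstructured superposition ensembles (Theorem 4).

Our converses start from the auxiliary observation of Ozarow, in the vector form of Wang and Viswanath [7]. The high-resolution argument follows Zamir [18]. Sorting competing codewords by their linear dependencies is familiar from simultaneous decoding of linear codes [19]. The new ingredients are a thinned-lattice quantizer that reaches every point of the polyhedron, a proof that only coordinate sublattices constrain it, and the average over spanning trees.

We do not solve the general multiple descriptions problem. The Gaussian results concern distortion targets induced by one test channel, and they require the distortions to be small enough.

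Section II describes the model. Section III collects four lemmas. Sections IV and V treat Gaussian sources under the two distortion criteria. Section VI treats general sources, and Section VII proves that structure is necessary. Section VIII concludes.

*Notation:* Logarithms are natural, and $[\ell]=\{1,\dots,\ell\}$. A block of $n$ source vectors is an $n\times m$ matrix $\mathbf X$. The positive semidefinite order is $\preceq$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $\mathrm{TC}(M_{\mathsf E})=\sum_{k\in\mathsf E}H(M_k)-H(M_{\mathsf E})$ for total correlation, and $\mathrm{TC}(M_{\mathsf E}|\mathbf Y)$ for its conditional version.

## II. Preliminaries

### A. Source and Measurement Models

The source is memoryless. Its letter $X\in\mathbb R^m$ has mean zero and covariance $\Sigma\succ0$. Except in Lemma 1 and Section VI, it is Gaussian.

**Definition 1 (Measurement System).** A measurement system is a list of nonzero vectors $a_1,\dots,a_\ell\in\mathbb Z^m$ that span $\mathbb R^m$. The measurements are $S_k=a_k^TX$. A *basis* is a set $\mathsf B\subseteq[\ell]$ that indexes a basis of $\mathbb R^m$. For $\mathsf E\subseteq[\ell]$, let $A_{\mathsf E}$ be the matrix with rows $a_k^T$, $k\in\mathsf E$. The system is *unimodular* if $\det A_{\mathsf B}=\pm1$ for every basis.

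All systems below are unimodular. The main example is the *parity system*. Here $\ell=m+1\ge3$, the first $m$ measurements are the coordinates of $X$, and $S_\ell=-(S_1+\dots+S_m)$. Its bases are all the sets of size $m$. Another example is the set of differences $X_i-X_j$ along the edges of a connected graph on $\{0,\dots,m\}$, with $X_0=0$. Its bases are the spanning trees.

**Definition 2 (Coding System).** A code of blocklength $n$ maps $\mathbf X$ to descriptions $M_k\in[\Theta_k]$, $k\in[\ell]$. Its rates are $\frac1n\log\Theta_k$. The receiver of a nonempty set $\mathsf E\subseteq[\ell]$ has error covariance
$$K_{\mathsf E}=\frac1n\sum_{i=1}^n\mathbb E\,\mathrm{Cov}(X_i\mid M_{\mathsf E}).$$
We write $K_k$ for $K_{\{k\}}$. A code may use common randomness $\mathcal C$ that is independent of the source. In that case all conditional expectations and entropies are also conditioned on $\mathcal C$.

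**Definition 3 (Gaussian Test Channel).** Fix $0\prec D\prec\Sigma$ and put $\Psi=\Sigma-D$. Let $V\sim\mathcal N(0,\Psi)$, and let $X-V\sim\mathcal N(0,D)$ be independent of $V$. Define
$$U_k=a_k^TV,\qquad s_k=a_k^T\Psi a_k,\qquad d_k=a_k^TDa_k,$$
$$N=\mathrm{Cov}(V|X)=(D^{-1}+\Psi^{-1})^{-1},\qquad K^*_{\mathsf E}=\mathrm{Cov}(X|U_{\mathsf E}).$$
For a subset $\mathsf E$ of a basis, put $N_{\mathsf E}=A_{\mathsf E}NA_{\mathsf E}^T$ and
$$\varphi(\mathsf E)=\sum_{k\in\mathsf E}h(U_k)-h(U_{\mathsf E}|X)=\frac12\log\frac{\prod_{k\in\mathsf E}s_k}{\det N_{\mathsf E}}.$$

**Definition 4 (Rate Regions).** A rate tuple is achievable if, for every $\epsilon>0$, some code meets the rates and the distortion constraints to within $\epsilon$. We consider two sets of constraints.

- The region $\mathsf R_{\rm cov}$ requires $K_{\mathsf E}\preceq K^*_{\mathsf E}$ for every nonempty $\mathsf E$.
- The region $\mathsf R_{\rm mse}$ requires $a_k^TK_{\mathsf E}a_k\le d_k$ whenever $a_k$ lies in the span of $\{a_j:j\in\mathsf E\}$.

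**Remark 1.** Under the second criterion, description $k$ alone must reproduce $S_k$ with mean squared error $d_k$. Any set of descriptions whose measurements determine $S_k$ must do equally well. We have $\mathsf R_{\rm cov}\subseteq\mathsf R_{\rm mse}$.

### B. Lattices

A sublattice $L\subseteq\mathbb Z^m$ is *primitive* if it contains every integer point of its span. Let $C_L$ be an $m\times\operatorname{rk}L$ basis matrix of $L$, and put $Q_L=C_L^TN^{-1}C_L$. By convention $\det Q_{\{0\}}=1$. Let $\operatorname{supp}L$ be the set of $k$ such that $a_k$ is not orthogonal to $L$.

**Definition 5 (Admissibility and Semistability).** Given $N\succ0$, $x_0\in\mathbb R$ and $y_1,\dots,y_\ell\ge0$, put
$$g(L)=\tfrac12\log\det Q_L+x_0\operatorname{rk}L+\sum_{k\in\operatorname{supp}L}y_k .$$
The pair $(x_0,y)$ is *admissible* if $g(L)\ge g(\mathbb Z^m)$ for every primitive $L$. The matrix $N$ is *semistable* if $\det Q_L\ge(\det N)^{-\operatorname{rk}L/m}$ for every such $L$.

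This is the usual notion of semistability [20] for $\mathbb Z^m$ with the form $N^{-1}$. It says that $(\frac1{2m}\log\det N,\,0)$ is admissible.

We use the mean value formula of Siegel and Rogers [21], [22]. Let $\Lambda\subset\mathbb R^n$ be drawn from the $SL_n(\mathbb R)$-invariant probability measure on lattices of covolume $v$. Let $\Lambda^r$ denote the $n\times r$ matrices with columns in $\Lambda$. For $1\le r<n$ and Borel $f\ge0$,
$$\mathbb E\sum_{z\in\Lambda^r,\ \operatorname{rank}z=r}f(z)=v^{-r}\int_{\mathbb R^{n\times r}}f(z)\,dz. \tag{1}$$

## III. Framework for the Inner and Outer Bounds

### A. Quantization with a Thinned Lattice

The encoder quantizes all $m$ coordinates with the same lattice. Every integer combination of the quantized coordinates then lies in a coset of that lattice. To lower the rate of description $k$, we keep only a random fraction $e^{-ny_k}$ of its coset.

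**Lemma 1 (Lattice Covering).** *Let $(x_0,y)$ be admissible for $N$, and put $x_k=x_0+y_k$. Let $X$ be any source with finite covariance, and let $F$ be an $m\times m$ matrix. Fix $\eta>0$, $0<\epsilon<\min\{1,\eta/m\}$, and sets $\mathsf T_k\subset\mathbb R^n$ of finite positive volume. For all large $n$ there are codebooks $\mathsf C_k\subset\mathsf T_k$ with*
$$\tfrac1n\log|\mathsf C_k|\le\tfrac1n\log\operatorname{vol}\mathsf T_k-\tfrac12\log2\pi e-x_k+2\eta,$$
*and a map $\mathbf X\mapsto\mathbf V=\mathbf XF^T+\mathbf Z$ with the following property. With probability tending to one,*
$$(1-\epsilon)N\preceq\tfrac1n\mathbf Z^T\mathbf Z\preceq(1+\epsilon)N,\qquad\|\mathbf X^T\mathbf Z\|\le n\epsilon, \tag{2}$$
*and $\mathbf Va_k\in\mathsf C_k$ for every $k$ such that $\mathbf Va_k\in\mathsf T_k$.*

The proof is in Appendix A. Admissibility involves infinitely many sublattices. For the parity system, finitely many suffice.

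**Lemma 2 (Sublattices of the Parity System).** *Consider the parity system, and let $N^{-1}=\sum_k\nu_ka_ka_k^T\succ0$ with all $\nu_k\ge0$. Suppose that $\sum_{k\in\mathsf E}x_k\le\frac12\log\det N_{\mathsf E}$ for all nonempty $\mathsf E\subsetneq[\ell]$. Then $x_0=\min_kx_k$ and $y_k=x_k-x_0$ form an admissible pair.*

The proof is in Appendix B.

### B. Auxiliary Observations and Random Bases

Let $\mathsf B$ be a basis. Suppose that there are numbers $\theta_k>0$ with
$$\Psi^{-1}\prec T^{-1}\prec N^{-1},\qquad T^{-1}:=\sum_{k\in\mathsf B}\theta_ka_ka_k^T. \tag{3}$$
Then $\Omega=(T^{-1}-\Psi^{-1})^{-1}-D$ is positive definite. Let $Y$ be $X$ plus independent $\mathcal N(0,\Omega)$ noise. We have $\mathrm{Cov}(V|Y)=T$, so the variables $U_k$, $k\in\mathsf B$, are independent given $Y$. Let $\mathbf Y$ be obtained from $\mathbf X$ in the same way, letter by letter.

The next lemma is a linearized form of [7, Lemma 1] that keeps track of the slack.

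**Lemma 3 (Converse for a Basis).** *Assume (3). For every code and every nonempty $\mathsf E\subseteq\mathsf B$,*
$$\frac1n\sum_{k\in\mathsf E}H(M_k)\ge\varphi(\mathsf E)+\Delta_{\mathsf E}-\frac12\sum_{k\in\mathsf E}\operatorname{tr}G_k(K_k-K_k^*)-\frac12\operatorname{tr}H_{\mathsf E}(K_{\mathsf E}-K^*_{\mathsf E}). \tag{4}$$
*Here $G_k=(K_k^*+\Omega)^{-1}$ and $H_{\mathsf E}=(K^*_{\mathsf E})^{-1}-(K^*_{\mathsf E}+\Omega)^{-1}$ are positive definite, and*
$$n\Delta_{\mathsf E}=\mathrm{TC}(M_{\mathsf E}|\mathbf Y)+\sum_{k\in\mathsf E}\Gamma_k\ \ge0 .$$
*The term $\Gamma_k$ is the average relative entropy of the law of $\mathbf Y-\mathbb E[\mathbf X|M_k]$ given $M_k$ with respect to $\mathcal N(0,K_k^*+\Omega)^{\otimes n}$.*

The proof is in Appendix C. The last lemma is Kirchhoff's formula for the weighted random spanning tree; see [23] for background.

**Lemma 4 (Random Basis).** *Let $\Psi^{-1}=\sum_kc_ka_ka_k^T$ with all $c_k>0$, and put $w_{\mathsf B}=\det\Psi\prod_{k\in\mathsf B}c_k$. Let $(b_k^{\mathsf B})_{k\in\mathsf B}$ be the dual basis of $(a_k)_{k\in\mathsf B}$. Then*
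$$\sum_{\mathsf B}w_{\mathsf B}=1,\qquad\sum_{\mathsf B\ni k}w_{\mathsf B}\,b_k^{\mathsf B}=c_k\Psi a_k,\qquad p_k:=\sum_{\mathsf B\ni k}w_{\mathsf B}=c_ks_k .$$

*Proof.* The Cauchy–Binet formula gives
$$\det\sum_kc_ka_ka_k^T=\sum_{|\mathsf E|=m}(\det A_{\mathsf E})^2\prod_{k\in\mathsf E}c_k .$$
With unimodularity, this is the first identity. Differentiating in $a_k$ gives the second, since sets with zero determinant contribute nothing to the derivative. The inner product of the second identity with $a_k$ is the third. ∎

## IV. Gaussian Sources and Their Sum

### A. Problem Formulation and Main Result

Consider the parity system with a covariance constraint at each of the $2^\ell-1$ receivers.

**Theorem 1 (Rate Region).** *Suppose that $N^{-1}=\sum_k\nu_ka_ka_k^T$ with all $\nu_k\ge0$, and that (3) can be satisfied for every basis. Then*
$$\mathsf R_{\rm cov}=\Big\{(R_1,\dots,R_\ell):\ \sum_{k\in\mathsf E}R_k\ge\frac12\log\frac{\prod_{k\in\mathsf E}s_k}{\det N_{\mathsf E}}\ \text{ for all nonempty }\mathsf E\subsetneq[\ell]\Big\}.$$

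*Proof.* Every proper subset of $[\ell]$ lies in a basis. Under the covariance constraints, the traces in (4) are nonpositive up to a vanishing error. This proves the converse.

For achievability, take a point of the polyhedron and put $x_k=\frac12\log s_k-R_k$. Lemma 2 provides an admissible pair. Apply Lemma 1 with $F=\Psi\Sigma^{-1}$, and let $\mathsf T_k$ be the ball of radius $\sqrt{n(s_k+\eta)}$. Then $\frac1n\log|\mathsf C_k|\le R_k+O(\eta)$.

In the test channel, $V$ equals $FX$ plus independent noise of covariance $N$. By (2) and the law of large numbers, the empirical second moments of $(\mathbf X,\mathbf V)$ are within $O(\epsilon)$ of those of $(X,V)$, with probability tending to one. Take $\epsilon$ small. Then on this event $\mathbf Va_k\in\mathsf T_k$ for all $k$, so $\mathbf Va_k\in\mathsf C_k$.

Description $k$ is the index of $\mathbf Va_k$. Receiver $\mathsf E$ applies the linear estimator $\mathbb E[X|U_{\mathsf E}]$ to each letter. Its empirical error covariance is $K^*_{\mathsf E}+O(\epsilon)$.

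If the event fails, every description carries one extra symbol and every receiver outputs zero. This adds a vanishing distortion, because $\|\mathbf X\|^2/n$ is uniformly integrable. ∎

**Remark 2.** The source covariance in Theorem 1 is arbitrary. Fix $\Sigma$, and fix a matrix $N_0$ whose inverse has the stated form. For small $\delta>0$, let $D$ be the small solution of $D-D\Sigma^{-1}D=\delta N_0$. Then $N=\delta N_0$, and $\Psi\to\Sigma$ as $\delta\to0$. So (3) can be satisfied for all small $\delta$.

### B. Gaussian Example

Let $S_1,S_2$ be independent with unit variance, and let $D$ be $P$ times the identity. This is the source and the test channel of the example in [1]. Condition (3) asks for a matrix $T^{-1}$ with condition number below $1/P$. For the bases $\{1,3\}$ and $\{2,3\}$, equal weights on the two unit directions give condition number $3+2\sqrt2$. Hence for $P<3-2\sqrt2$ the region $\mathsf R_{\rm cov}$ is
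$$R_1,R_2,R_3\ge\tfrac12\log\tfrac1P,\qquad R_1+R_3\ge\tfrac12\log\tfrac2{P^2},\qquad R_2+R_3\ge\tfrac12\log\tfrac2{P^2}.$$
The triple $(\frac12\log\frac1P,\frac12\log\frac1P,\frac12\log\frac2P)$ found in [1] is a vertex. The constraints in [1] are mean squared errors, which are weaker. For those, Theorem 3 shows that the same region is correct up to a gap that vanishes as $P\to0$.

## V. Unimodular Measurements under Mean Squared Error

### A. Problem Formulation and Main Result

We now allow any unimodular system and impose only the scalar constraints of $\mathsf R_{\rm mse}$. These control $K_k$ in a single direction, so a single instance of (4) no longer suffices. The uncontrolled terms cancel when (4) is averaged over a random basis. Put
$$R_k^*=\frac12\log s_k-\frac1{2m}\log\det N .$$

**Theorem 2 (Weighted Sum Rate).** *Suppose that*
$$\Psi^{-1}=\sum_kc_ka_ka_k^T,\qquad N^{-1}=\sum_k\nu_ka_ka_k^T$$
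*with all $c_k,\nu_k>0$. Suppose also that*
$$\sum_{k\in\mathsf B}\nu_ka_ka_k^T\succ\Psi^{-1}\quad\text{for every basis }\mathsf B. \tag{5}$$
*Then every $R\in\mathsf R_{\rm mse}$ satisfies*
$$\sum_kc_ks_kR_k\ge\sum_kc_ks_kR_k^* .$$
*If $N$ is semistable, then $R^*\in\mathsf R_{\rm cov}\subseteq\mathsf R_{\rm mse}$, so the bound is attained.*

*Proof Outline.* We average (4) with the weights of Lemma 4. The averaged matrix $G_k$ splits into a multiple of $a_ka_k^T$, which the distortion constraint controls, and a remainder, which $K_k\preceq\Sigma$ controls. Achievability is Lemma 1 with no thinning. The full proof is in Appendix D.

### B. Symmetric Examples

**Corollary 1.** *In each case below, let $d_k=\delta\operatorname{Var}S_k$. Let $R(\delta)$ be the least average rate $\frac1\ell\sum_kR_k$ in $\mathsf R_{\rm mse}$. It is attained with equal rates.*

*(a) Let $S_1,\dots,S_{m+1}$ be exchangeable, jointly Gaussian, and sum to zero. For $\delta<1/(m+1)$,*
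$$R(\delta)=\frac12\log\frac1\delta+\frac12\log\frac m{m+1}+\frac{\log(m+1)}{2m}.$$

*(b) Let the measurements be all $\ell=\binom{m+1}2$ differences of $m+1$ independent, identically distributed Gaussian variables. For $\delta<1/(m\ell)$,*
$$R(\delta)=\frac12\log\frac1\delta+\frac12\log2-\frac{\log(m+1)}{2m}.$$

*Proof.* After scaling, $\Sigma^{-1}=\sum_ka_ka_k^T$ in both cases. Take $D=\delta\Sigma$. Then $c_k=1/(1-\delta)$ and $\nu_k=c_k/\delta$. By symmetry $a_k^T\Sigma a_k=m/\ell$, so the weights $c_ks_k$ are equal. Also, $\det\Sigma^{-1}$ is the number $\tau$ of bases. Therefore
$$R_k^*=\tfrac12\log\tfrac1\delta+\tfrac12\log\tfrac m\ell+\tfrac1{2m}\log\tau .$$
Here $\tau=m+1$ in (a), and $\tau=(m+1)^{m-1}$ in (b).

Each $a_j$ has coordinates $0,\pm1$ in every basis. So $a_ja_j^T\preceq m\sum_{k\in\mathsf B}a_ka_k^T$ by Cauchy–Schwarz. This gives (5) in the stated ranges.

It remains to check semistability. Up to scale, the lattice in (a) is $\{z\in\mathbb Z^{m+1}:\sum z_i=0\}$ with the Euclidean norm. Its Gram determinant is $m+1$. Take an $(m+1)\times r$ basis matrix of a sublattice, with $0<r<m$. Its rows sum to zero, so every row lies in the span of the others. Starting from $r$ independent rows, each one can therefore be exchanged for another row. Hence at least $r+1$ maximal minors are nonzero, and the Gram determinant is at least $r+1>(m+1)^{r/m}$.

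The lattice in (b) is a scaled dual of the one in (a). The same strict inequalities hold for it. Indeed, the Gram determinant of a primitive sublattice is that of the whole lattice times that of its annihilator in the dual. ∎

For three descriptions and $\delta<1/3$, part (a) reads
$$R(\delta)=\tfrac12\log\tfrac1\delta+\tfrac14\log\tfrac43 .$$
So the price of surviving one erasure with no noise amplification is exactly $\frac14\log_2\frac43\approx0.104$ bit per description.

**Remark 3.** For the complete graph, the matrices $a_ka_k^T$ form a basis of the symmetric matrices. The inequalities checked above are strict. So Theorem 2 is tight on an open set of source covariances and distortion tuples.

## VI. General Continuous Sources

Let $X$ be any source with finite covariance and finite differential entropy, and consider the parity system. Fix $D\succ0$ with $D^{-1}=\sum_k\nu_ka_ka_k^T$ and all $\nu_k\ge0$. Put $D_{\mathsf E}=A_{\mathsf E}DA_{\mathsf E}^T$.

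Let $\mathsf R(\delta)$ be the rate region under the constraints
$$A_{\mathsf E}K_{\mathsf E}A_{\mathsf E}^T\preceq\delta D_{\mathsf E}\quad\text{for all nonempty }\mathsf E\subsetneq[\ell].$$
Let $\mathsf P(\delta)$ be the polyhedron defined by
$$\sum_{k\in\mathsf E}R_k\ge\sum_{k\in\mathsf E}h(S_k)-\frac12\log\det(2\pi e\,\delta D_{\mathsf E})\quad\text{for the same sets }\mathsf E.$$

**Theorem 3 (High Resolution).** *For every $\zeta>0$ and all sufficiently small $\delta$,*
$$\mathsf P(\delta)+\zeta\mathbf 1\subseteq\mathsf R(\delta)\subseteq\mathsf P(\delta)-\zeta\mathbf 1 .$$
*For three descriptions, the same holds under the mean squared error constraints of Definition 4, with targets $\delta\,a_k^TDa_k$.*

The proof is in Appendix E. For three descriptions, the condition on $D$ says that none of the three targets exceeds the sum of the other two. The converse at the pair receivers uses only the constraints with $\nu_k>0$. It therefore covers the formulation of [1], whose targets are $(P,P,2P)$.

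## VII. Necessity of Algebraic Structure

Let $\hat s_k(\mu)\in\mathbb R^n$ be the reproduction of $S_k$ at receiver $\{k\}$ when $M_k=\mu$. Put $\hat{\mathbf S}_k=\hat s_k(M_k)$.

**Definition 6 (Unstructured Ensemble).** A random code is *unstructured* if it has the following two properties.

1. There is a label $W=(W_1,\dots,W_{\ell-1})=\omega(M_\ell)$ such that each $W_j$ is also a function of $M_j$.
2. There is a $\sigma$-field $\mathcal F$ of code randomness that determines $\omega$ and the codebooks $\hat s_1,\dots,\hat s_{\ell-1}$. Given $\mathcal F$, each codeword $\hat s_\ell(\mu)$ has independent letters, whose laws depend on $\mu$ only through $\omega(\mu)$.

The label $W$ lists the common layers. Nothing is assumed about the encoder, or about receivers of more than one description. The definition covers the i.i.d. superposition constructions of [6], [11], [12], [14] with arbitrary test channels. It also allows additional binned layers, as in [13], provided that single receivers do not decode them.

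**Theorem 4 (Structure of Optimal Codes).** *Consider the parity system under the hypotheses of Theorem 2.*

*(a) Take any sequence of codes whose rates are at most $R^*+o(1)$ and whose mean squared errors are at most $d_k+o(1)$. Then*
$$\tfrac1n\mathbb E\|\hat{\mathbf S}_1+\dots+\hat{\mathbf S}_\ell\|^2\to0 .$$
*Moreover, $\frac1nH(W)\to0$ for any $W$ that is a function of each of two different descriptions.*

*(b) There is an $\epsilon>0$ such that no unstructured ensemble, of any blocklength, has rates at most $R_k^*+\epsilon$ and ensemble-average errors at most $d_k+\epsilon$.*

The proof is in Appendix F. When $N$ is semistable, for instance in Corollary 1(a), lattices achieve $R^*$. They then beat every unstructured ensemble by a fixed margin.

## VIII. Conclusion

We have determined rate regions and weighted sum rates for multiple descriptions of linearly dependent measurements. The constraints are placed on overlapping sets of receivers, and the number of descriptions is arbitrary. Lattices attain these limits, and unstructured superposition ensembles miss the optimal point $R^*$. Three questions remain open: the limits at large distortion, the entire region for graphs other than a cycle, and the limits for measurements that are not unimodular.

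## Appendix A: Proof of Lemma 1

Let $\Lambda$ be a random lattice as in (1), with covolume $v=(2\pi e)^{n/2}e^{n(x_0-\eta)}$. Let $\Upsilon$ be uniform on $\mathbb R^{n\times m}/\Lambda^m$. For each $k$, mark each point of the coset $\Lambda+\Upsilon a_k$ with probability $e^{-ny_k}$. All marks are independent. Let $\mathsf C_k$ be the set of points in $\mathsf T_k$ that carry mark $k$.

Since $a_k$ is a nonzero integer vector, $\Upsilon a_k$ is uniform modulo $\Lambda$. Hence $\mathbb E|\mathsf C_k|=e^{-ny_k}\operatorname{vol}\mathsf T_k/v$. By Markov's inequality, the size bounds hold with probability at least $1-\ell e^{-n\eta}$.

**Step 1 (First moment).** Fix $\mathbf X$ with $\|\mathbf X\|^2\le n(\operatorname{tr}\Sigma+1)$. This holds with probability tending to one. Let $\mathsf Z$ be the set of matrices $\mathbf Z$ that satisfy (2).

By Chebyshev's inequality, $\mathsf Z$ has probability at least $1/2$ under $\mathcal N(0,N)^{\otimes n}$ for large $n$, uniformly in $\mathbf X$. Bounding the Gaussian density on $\mathsf Z$ gives
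$$\operatorname{vol}\mathsf Z\ge\tfrac12(2\pi e)^{nm/2}(\det N)^{n/2}e^{-nm\epsilon/2}. \tag{6}$$

Let $\Xi$ be the number of $\mathbf V\in\Lambda^m+\Upsilon$ such that $\mathbf V-\mathbf XF^T\in\mathsf Z$ and $\mathbf Va_k$ carries mark $k$ for every $k$. Then
$$\mathbb E\Xi=v^{-m}e^{-n\sum_ky_k}\operatorname{vol}\mathsf Z .$$

**Step 2 (Second moment).** Let $\lambda\in\Lambda^m$ be the difference of two candidates, and let $r$ be its rank. Its row space is rational. Let $L$ be the primitive lattice of integer points in that row space. Then $\lambda=zC_L^T$ for a unique $z\in\Lambda^r$ of rank $r$. The two candidates need different marks for description $k$ exactly when $k\in\operatorname{supp}L$. By (1),
$$\mathbb E\Xi^2=v^{-m}e^{-n\sum_ky_k}\sum_Lv^{-r}e^{-n\sum_{k\in\operatorname{supp}L}y_k}\int_{\mathsf Z}\operatorname{vol}\{z:b+zC_L^T\in\mathsf Z\}\,db .$$
For $L=\{0\}$ the inner volume is read as $1$. The term $L=\mathbb Z^m$ equals $(\mathbb E\Xi)^2$.

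For the other terms, put $O=N^{-1}C_LQ_L^{-1/2}$. Then $O^TNO$ is the $r\times r$ identity, and
$$(b+zC_L^T)O=bO+zQ_L^{1/2}.$$
By (2), this matrix has squared norm at most $nr(1+\epsilon)$. The inner volume is therefore at most $(2\pi e(1+\epsilon))^{nr/2}(\det Q_L)^{-n/2}$. Together with (6), this gives
$$\frac{\operatorname{Var}\Xi}{(\mathbb E\Xi)^2}\le2e^{-n(\eta-m\epsilon)}\sum_{L\ne\mathbb Z^m}e^{-n(g(L)-g(\mathbb Z^m))}. \tag{7}$$

**Step 3 (Summation).** By admissibility, each term of the sum in (7) is nonincreasing in $n$. The sum is finite for one fixed large $n$, for the following reason. The wedge product of a basis of $L$ is a vector of $\bigwedge^r\mathbb Z^m$ that determines $L$. Its squared length, in the norm induced by $N^{-1}$, is $\det Q_L$. So the sum is dominated by a constant times finitely many Epstein zeta series, and these converge for $n>2^m$.

Hence (7) tends to zero, and $\Xi>0$ with probability tending to one. The encoder selects any of the $\Xi$ candidates. Finally, fix a realization of $\Lambda$, $\Upsilon$ and the marks for which the size bounds hold and the probability of failure over $\mathbf X$ is small. ∎

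## Appendix B: Proof of Lemma 2

Identify $b\in\mathbb Z^m$ with $z=(a_k^Tb)_k$. This maps $\mathbb Z^m$ onto $\{z\in\mathbb Z^\ell:\sum_kz_k=0\}$. The form $N^{-1}$ becomes $\|z\|_\nu^2=\sum_k\nu_kz_k^2$, which is a squared seminorm on all of $\mathbb R^\ell$. The set $\operatorname{supp}L$ is the set of coordinates that do not vanish on $L$. For $|\mathsf S|\ge2$, let $L_{\mathsf S}$ consist of all lattice vectors supported in $\mathsf S$.

**Step 1 (Coordinate sublattices).** Let $\mathsf E$ be the complement of $\mathsf S$. Use coordinates given by a basis that contains $\mathsf E$. Jacobi's complementary minor identity then gives $\det N\cdot\det Q_{L_{\mathsf S}}=\det N_{\mathsf E}$. Therefore
$$g(L_{\mathsf S})-g(\mathbb Z^m)=\tfrac12\log\det N_{\mathsf E}-\sum_{k\in\mathsf E}x_k\ge0 .$$
Similarly,
$$g(\{0\})-g(\mathbb Z^m)=\tfrac12\log\det N-\sum_{k\in\mathsf B}x_k\ge0,$$
where $\mathsf B$ omits one index at which $x_k$ is smallest. It remains to show that $g$ is minimized at $\{0\}$ or at some $L_{\mathsf S}$.

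**Step 2 (Removing a direction).** Only finitely many primitive sublattices have $\det Q_L$ below a given bound. So $g$ has a minimizer. Take a minimizer $L$ of least rank, and assume that $L\ne\{0\}$. Put $\mathsf S=\operatorname{supp}L$.

For $k\in\mathsf S$, let $\alpha_k$ be the norm of the functional $z\mapsto z_k$ on the span of $L$. The sublattice $L'=L\cap\{z_k=0\}$ has rank one less than $L$, and its support is contained in $\mathsf S$. Since $z_k$ takes integer values on $L$, we have $\det Q_{L'}\le\alpha_k^2\det Q_L$. Hence
$$g(L)<g(L')\le g(L)+\log\alpha_k-x_0,$$
and so $\alpha_k>e^{x_0}$.

**Step 3 (Adding a direction).** Let $\mathbf e_k$ be the $k$th unit vector of $\mathbb R^\ell$. For $k\in\mathsf S$,
$$\min_{z\in\operatorname{span}L}\|\mathbf e_k-z\|_\nu^2=\nu_k-\nu_k^2\alpha_k^2\le\frac1{4\alpha_k^2}<\frac{e^{-2x_0}}4 .$$
So for $i,j\in\mathsf S$, the vector $\mathbf e_i-\mathbf e_j$ is at distance less than $e^{-x_0}$ from the span of $L$.

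Suppose that $\mathbf e_i-\mathbf e_j\notin L$. Let $L''$ be the primitive sublattice spanned by $L$ and this vector. It has the same support as $L$ and rank one greater. Also $\det Q_{L''}<e^{-2x_0}\det Q_L$. This gives $g(L'')<g(L)$, a contradiction. Hence $L$ contains all these differences, and $L=L_{\mathsf S}$. ∎

## Appendix C: Proof of Lemma 3

We have
$$\sum_{k\in\mathsf E}H(M_k)\ge\sum_{k\in\mathsf E}I(M_k;\mathbf Y)+\mathrm{TC}(M_{\mathsf E}|\mathbf Y)+I(\mathbf X;M_{\mathsf E}|\mathbf Y). \tag{8}$$
The letters of $\mathbf Y-\mathbb E[\mathbf X|M_k]$ have average covariance $K_k+\Omega$. Expanding the relative entropy $\Gamma_k$ gives the identity
$$\tfrac1nI(M_k;\mathbf Y)=I(U_k;Y)+\tfrac1n\Gamma_k-\tfrac12\operatorname{tr}G_k(K_k-K_k^*). \tag{9}$$

Next, write $K^*=K^*_{\mathsf E}$ and $C=((K^*)^{-1}+\Omega^{-1})^{-1}$, and let $\hat X_i=\mathbb E[X_i|M_{\mathsf E}]$. Estimate $X_i$ by $\hat X_i+C\Omega^{-1}(Y_i-\hat X_i)$. The average error covariance of this estimate is
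$$C+C(K^*)^{-1}(K_{\mathsf E}-K^*)(K^*)^{-1}C .$$
Bound the entropy of the error by its cross-entropy with $\mathcal N(0,C)^{\otimes n}$. Since $(K^*)^{-1}C(K^*)^{-1}=H_{\mathsf E}$ and $C=\mathrm{Cov}(X|U_{\mathsf E},Y)$, we obtain
$$\tfrac1nI(\mathbf X;M_{\mathsf E}|\mathbf Y)\ge I(X;U_{\mathsf E}|Y)-\tfrac12\operatorname{tr}H_{\mathsf E}(K_{\mathsf E}-K^*). \tag{10}$$

Finally, $V-X-Y$ is a Markov chain, and the $U_k$, $k\in\mathsf E$, are independent given $Y$. Therefore
$$\sum_{k\in\mathsf E}I(U_k;Y)+I(X;U_{\mathsf E}|Y)=\sum_{k\in\mathsf E}h(U_k)-h(U_{\mathsf E}|X)=\varphi(\mathsf E).$$
Substituting (9) and (10) into (8) gives (4). ∎

## Appendix D: Proof of Theorem 2

**Step 1 (Central receivers).** By (5), we can choose $\rho<1$ such that $\theta_k=\rho\nu_k$ satisfies (3) for every basis. We apply Lemma 3 with $\mathsf E=\mathsf B$. Here $K^*_{\mathsf B}=D$, so
$$H_{\mathsf B}=D^{-1}-(D+\Omega)^{-1}=N^{-1}-T^{-1}=\sum_j\beta_{j\mathsf B}\,a_ja_j^T .$$
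The coefficient $\beta_{j\mathsf B}$ is $(1-\rho)\nu_j$ for $j\in\mathsf B$ and $\nu_j$ otherwise. All these coefficients are positive.

**Step 2 (Individual receivers).** Fix $k\in\mathsf B$. Put $u=\Psi a_k$ and $\Sigma_Y=\Sigma+\Omega$. We use three facts:
$$K_k^*=\Sigma-uu^T/s_k,\qquad T=\Psi-\Psi\Sigma_Y^{-1}\Psi,\qquad Ta_k=b_k^{\mathsf B}/\theta_k .$$
The last two give $u^T\Sigma_Y^{-1}u=s_k-1/\theta_k$ and $\Sigma_Y^{-1}u=a_k-\Psi^{-1}b_k^{\mathsf B}/\theta_k$. Write $G_k^{\mathsf B}$ for the matrix $G_k$ that belongs to $\mathsf B$. By the Sherman–Morrison formula,
$$G_k^{\mathsf B}u=s_k\theta_k\Sigma_Y^{-1}u=s_k\big(\theta_ka_k-\Psi^{-1}b_k^{\mathsf B}\big).$$

Let $\bar G_k=\sum_{\mathsf B\ni k}w_{\mathsf B}G_k^{\mathsf B}$, which is positive definite. Lemma 4 gives
$$\bar G_ku=\gamma_ks_ka_k,\qquad\gamma_k=p_k\theta_k-c_k .$$
Then $u^T\bar G_ku=\gamma_ks_k^2$, so $\gamma_k>0$. By Cauchy–Schwarz,
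$$\Pi_k:=\bar G_k-\gamma_ka_ka_k^T=\bar G_k-\frac{\bar G_kuu^T\bar G_k}{u^T\bar G_ku}\succeq0,\qquad\Pi_ku=0 .$$
Since $a_k^TK_k^*a_k=d_k$ and $K_k\preceq\Sigma$,
$$\operatorname{tr}\bar G_k(K_k-K_k^*)=\gamma_k(a_k^TK_ka_k-d_k)+\operatorname{tr}\Pi_k(K_k-\Sigma)\le\gamma_k(a_k^TK_ka_k-d_k).$$

**Step 3 (Averaging).** Unimodularity gives $\varphi(\mathsf B)=\sum_{k\in\mathsf B}R_k^*$. Averaging (4) with the weights $w_{\mathsf B}$ yields
$$\begin{aligned}\sum_kp_k\Big(\frac{H(M_k)}n-R_k^*\Big)\ge{}&\sum_{\mathsf B}w_{\mathsf B}\Delta_{\mathsf B}+\frac12\sum_k\gamma_k\big(d_k-a_k^TK_ka_k\big)\\&+\frac12\sum_{\mathsf B}w_{\mathsf B}\sum_j\beta_{j\mathsf B}\big(d_j-a_j^TK_{\mathsf B}a_j\big).\end{aligned} \tag{11}$$
Under the constraints of $\mathsf R_{\rm mse}$, every term on the right is nonnegative up to a vanishing error. This proves the converse.

If $N$ is semistable, then $(\frac1{2m}\log\det N,0)$ is admissible. The coding scheme in the proof of Theorem 1 used the parity system only through Lemma 2. With this pair it achieves $R^*$. ∎

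## Appendix E: Proof of Theorem 3

All entropies $h(S_{\mathsf E})$ with $\mathsf E\subsetneq[\ell]$ are finite. They are bounded above because the covariance is finite. They are bounded below because $h(X)=h(S_{\mathsf B})$ is finite for every basis. Put $d_k=a_k^TDa_k$.

**Converse.** Write
$$\sum_{k\in\mathsf E}H(M_k)\ge\mathrm{TC}(M_{\mathsf E})+I(\mathbf S_{\mathsf E};M_{\mathsf E}).$$
The second term is at least $n[h(S_{\mathsf E})-\frac12\log\det(2\pi e\,\delta D_{\mathsf E})]$, up to the slack in the constraints.

For the first term, let $Y_k$ be $S_k$ plus independent $\mathcal N(0,t)$ noise. Conditional total correlation is nonnegative, so
$$\mathrm{TC}(M_{\mathsf E})\ge\sum_{k\in\mathsf E}I(M_k;\mathbf Y_k)-I(\mathbf S_{\mathsf E};\mathbf Y_{\mathsf E}).$$
Also $h(\mathbf Y_k|M_k)\le\frac n2\log2\pi e(t+\delta d_k)$. Therefore
$$\frac1n\mathrm{TC}(M_{\mathsf E})\ge\sum_{k\in\mathsf E}h(Y_k)-h(Y_{\mathsf E})-\frac12\sum_{k\in\mathsf E}\log\Big(1+\frac{\delta d_k}t\Big).$$
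The quantity $\sum_kh(Y_k)-h(Y_{\mathsf E})$ is the relative entropy between a joint law and the product of its marginals. By lower semicontinuity, its lower limit as $t\to0$ is at least $\sum_kh(S_k)-h(S_{\mathsf E})$. Choose $t$ small, and then $\delta$ small. This gives the outer inclusion.

For three descriptions under mean squared error, the bounds for single descriptions are unchanged. For a pair $\mathsf B$,
$$\operatorname{tr}(D^{-1}K_{\mathsf B})=\sum_k\nu_ka_k^TK_{\mathsf B}a_k\le\delta\operatorname{tr}(D^{-1}D)=2\delta .$$
By the AM–GM inequality, $\det K_{\mathsf B}\le\det(\delta D)$. This is all that the argument used.

**Achievability.** Fix $\eta>0$. There is a density $q_k$ such that $\log q_k$ is Lipschitz and
$$-\mathbb E\log q_k(S_k)\le h(S_k)+\eta .$$
To see this, let $\phi$ be the Laplace density. The Donsker–Varadhan formula for the relative entropy of $S_k$ with respect to $\phi$ holds with a supremum over bounded Lipschitz functions $f$. Take $q_k\propto\phi e^f$ for a nearly optimal $f$. Put
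$$\mathsf T_k=\Big\{u\in\mathbb R^n:-\sum_i\log q_k(u_i)\le n\big(h(S_k)+3\eta\big)\Big\}.$$
Its volume is at most $e^{n(h(S_k)+3\eta)}$.

For $R\in\mathsf P(\delta)$, put $x_k=h(S_k)-\frac12\log2\pi e-R_k$. Apply Lemmas 2 and 1 with $N=\delta D$ and with $F$ the identity. By (2), the $\ell_1$ norm of $\mathbf Za_k$ is at most $n\sqrt{2\delta d_k}$. Take $\delta$ so small that this changes $\sum_i\log q_k$ by at most $n\eta$. This choice does not depend on $R$.

Then $\mathbf Va_k\in\mathsf T_k$ with probability tending to one, and the rates are at most $R_k+5\eta$. Each receiver outputs the quantized measurements $\mathbf Va_k$ that it can compute. By (2), these meet the distortion constraints to within $O(\epsilon)$. Failures are handled as in Theorem 1. Taking $\eta=\zeta/5$ completes the proof. ∎

## Appendix F: Proof of Theorem 4

Along the sequence, the left side of (11) is at most $o(1)$. Each term on the right is at least $-o(1)$, and each has a positive coefficient. So for all $\mathsf B$ and $j$,
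$$\Delta_{\mathsf B}\to0,\qquad a_j^TK_{\mathsf B}a_j\to d_j . \tag{12}$$
For random vectors in $\mathbb R^n$, we use the norm $|\cdot|^2=\frac1n\mathbb E\|\cdot\|^2$ and its inner product.

**Step 1 (Linear dependence).** Let $E_k=\mathbf S_k-\hat{\mathbf S}_k$, and let $k\in\mathsf B$. We have $|E_k|^2\le d_k+o(1)$, and $\hat{\mathbf S}_k$ is a function of $M_k$. By (12) and Pythagoras,
$$|E_k|^2\to d_k,\qquad|\hat{\mathbf S}_k-\mathbb E[\mathbf S_k|M_{\mathsf B}]|\to0,\qquad|\hat{\mathbf S}_k-\mathbb E[\mathbf S_k|M_k]|\to0 . \tag{13}$$

Put $\sigma=\sum_kE_k=-\sum_k\hat{\mathbf S}_k$, and take $\mathsf B=[\ell]\setminus\{j\}$. By (13), $\sigma-E_j$ is within $o(1)$ of $-(\mathbf S_j-\mathbb E[\mathbf S_j|M_{\mathsf B}])$. So $|\sigma-E_j|^2\to d_j$ by (12). Subtracting $|E_j|^2$ gives $|\sigma|^2-2\langle\sigma,E_j\rangle\to0$. Summing over $j$ gives $(\ell-2)|\sigma|^2\to0$.

**Step 2 (No common part).** Let $W$ be a function of $M_i$ and also of $M_j$. Choose a basis that contains $i$ and $j$, and let $\mathbf Y$ be its auxiliary observation. Then
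$$H(W|\mathbf Y)\le I(M_i;M_j|\mathbf Y)\le n\Delta_{\mathsf B}.$$

Choose $t>0$ with $t\Sigma\preceq\Omega$. Then $Y$ is a degraded version of $X$ plus $\mathcal N(0,t\Sigma)$ noise. The conditional entropy power inequality and the AM–GM inequality give
$$e^{-2I(W;\mathbf Y)/mn}\ge\frac{e^{-2I(W;\mathbf X)/mn}+t}{1+t}\ge e^{-2I(W;\mathbf X)/(mn(1+t))}.$$
Since $I(W;\mathbf X)\le H(W)$, we get $H(W|\mathbf Y)\ge\frac t{1+t}H(W)$. Hence $H(W)/n\to0$. This proves (a).

**Step 3 (The reproductions are Gaussian).** Suppose that (b) fails. Then there is a sequence of unstructured ensembles that satisfies the assumptions of (a), with the random code as common randomness. By Step 2, the label $W$ has $H(W)/n\to0$.

Let $J$ be uniform on $[n]$, and let $\mathcal G$ be the $\sigma$-field generated by $(\mathcal C,W,J)$. Fix a basis that contains $\ell$, with its $\Omega$ and $\mathbf Y$. Put
$$\xi=a_\ell^TY_J,\qquad\bar s=\mathbb E[S_{\ell,J}\mid\mathcal C,M_\ell,J],\qquad\varsigma=d_\ell+a_\ell^T\Omega a_\ell .$$

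By (12), $\Gamma_\ell/n\to0$. So the law of $\xi-\bar s$ given $(\mathcal C,M_\ell,J)$ tends to $\mathcal N(0,\varsigma)$ in average relative entropy. Since $H(W)/n\to0$, the law of $\xi$ given $\mathcal G$ tends to $\mathcal N(0,s_\ell+\varsigma)$ in the same sense. By Pinsker's inequality, for every real $\tau$,
$$\mathbb E[e^{i\tau\bar s}|\mathcal G]\,e^{-\varsigma\tau^2/2}-e^{-(s_\ell+\varsigma)\tau^2/2}\to0\quad\text{in }L^1 .$$

For a tuple of indices $\mu$, put $\mathbf v(\mu)=-\sum_{k<\ell}\hat s_k(\mu_k)$. Let $v_J$ be the $J$th letter of $\mathbf v(M)$. By Step 1 and (13), $v_J-\bar s\to0$ in $L^2$. Hence
$$\mathbb E[e^{i\tau v_J}|\mathcal G]\to e^{-s_\ell\tau^2/2}\quad\text{in }L^1. \tag{14}$$

**Step 4 (Counting solutions).** Fix $\beta>0$. Let $\lambda_{w,i}$ be the law, given $\mathcal F$, of letter $i$ of a codeword of description $\ell$ with label $w$. Put
$$\kappa_{w,i}(v)=\int e^{-\beta(u-v)^2}\lambda_{w,i}(du).$$
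We have $e^{-\beta t^2}=\mathbb Ee^{i\tau t}$ for $\tau\sim\mathcal N(0,2\beta)$. The law $\lambda_{W,J}$ is $\mathcal G$-measurable, and its characteristic function is bounded by one. So (14) and dominated convergence give
$$\limsup\mathbb E\,\kappa_{W,J}(v_J)\le\mathbb E_\tau e^{-s_\ell\tau^2/2}=(1+2\beta s_\ell)^{-1/2}. \tag{15}$$

For each tuple $\mu$, define
$$\chi_\mu=\frac{\exp\big(-\beta\|\hat s_\ell(\mu_\ell)-\mathbf v(\mu)\|^2\big)}{\prod_{i=1}^n\kappa_{\omega(\mu_\ell),i}(v_i(\mu))}.$$
By Definition 6, $\mathbb E[\chi_\mu|\mathcal F]=1$. However the encoder chooses $M$, we have $\chi_M\le\sum_\mu\chi_\mu$. So $\mathbb E\chi_M\le\prod_k\Theta_k$. Two applications of Jensen's inequality give
$$-\beta|\sigma|^2-\log\mathbb E\,\kappa_{W,J}(v_J)\le\frac1n\mathbb E\log\chi_M\le\frac1n\sum_k\log\Theta_k .$$
By Step 1 and (15), it follows that
$$\tfrac12\log(1+2\beta s_\ell)\le\sum_kR_k^*\quad\text{for every }\beta>0 .$$
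This is false for large $\beta$, which proves (b). ∎
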